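\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\res}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\MA}{\mathrm{MA}}

\title{Compactly $F_\sigma$ Sets and the Proper Forcing Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a Polish space is compactly $F_\sigma$ if its intersection with every compact set is $F_\sigma$. The question whether such a set must be $F_\sigma$ goes back to Jayne and Rogers and to Fremlin. Todor\v{c}evi\'c showed in 1998 that Martin's Axiom for $\aleph_1$ dense sets does not give a positive answer. We prove that the Proper Forcing Axiom does. We also prove, without large cardinals, that a positive answer is consistent with Martin's Axiom and $2^{\aleph_0}=\aleph_2$. Both results follow from a reflection principle for $F_\sigma$ sets, which also applies to sets of reals with the Hurewicz property.
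\end{abstract}

\section{Introduction}

A subset of a metric space is closed as soon as its intersection with every compact set is closed. One level higher in the Borel hierarchy, the corresponding question is much more delicate. Call a set $A$ \emph{compactly $F_\sigma$} if $A\cap K$ is $F_\sigma$ for every compact set $K$. Is every compactly $F_\sigma$ subset of a Polish space an $F_\sigma$ set? This problem originates with Jayne and Rogers and owes its present form to Fremlin, see \cite[23O(d)]{Fre84} and the introduction of \cite{Tod98}.

For analytic sets the answer is positive, by a theorem of Hurewicz and its extension by Kechris, Louveau and Woodin. For arbitrary sets it is negative when the bounding number $\bb$ is $\aleph_1$. In that case the Baire space has an uncountable subset which meets every compact set in a countable set. Kunen and Miller \cite{KM83} proved that it is consistent that every compactly $\boldsymbol{\Sigma}^1_2$ set is $\boldsymbol{\Sigma}^1_2$. Assuming the consistency of some determinacy hypotheses, they obtained the same result for analytic sets, and this gives a model in which the answer is positive. See also Becker \cite{Bec86}.

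The counterexample just mentioned disappears under Martin's Axiom $\MA_{\aleph_1}$, so one could hope that this axiom settles the problem. Todor\v{c}evi\'c \cite{Tod98} showed that it does not give a positive answer. He considered the inverse system of abelian groups $\mathbf{A}$, indexed by $\om^\om$, which arises in strong homology. He proved that if its first derived limit $\lim^1\mathbf{A}$ is non-zero, then there is a compactly $F_\sigma$ set which is not even analytic. He also proved that $\lim^1\mathbf{A}\neq 0$ is consistent with $\MA_{\aleph_1}$. No large cardinal is needed for this, see \cite{BM26}.

This second counterexample disappears in turn under the Proper Forcing Axiom PFA, because PFA implies $\lim^1\mathbf{A}=0$. That was proved by Dow, Simon and Vaughan \cite{DSV89}, and it already follows from the Open Colouring Axiom \cite{Tod89}. To our knowledge it has remained open whether PFA excludes \emph{all} counterexamples, and even whether a positive answer is compatible with $\MA_{\aleph_1}$.

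We answer both questions. We first show that PFA implies that every compactly $F_\sigma$ subset of a Polish space, or of an analytic metrizable space, is $F_\sigma$. In view of \cite{Tod98}, this strengthens the theorem of Dow, Simon and Vaughan. Next we show that, if ZFC is consistent, the same statement is consistent with $\MA+2^{\aleph_0}=\aleph_2$. It is therefore independent of $\mathrm{ZFC}+\MA_{\aleph_1}$.

We obtain these results from a more general principle, which has a further consequence. Under PFA, a Hurewicz subset $A$ of the Cantor space is $\sigma$-compact provided that any $\aleph_1$ compact subsets of $A$ are contained in a $\sigma$-compact subset of $A$.

The proofs of $\lim^1\mathbf{A}=0$ rest on the fact that two members of a coherent family disagree only on a finite set. Nothing of this kind is available for a general compactly $F_\sigma$ set: when a set is written as a countable union of closed pieces, its compact subsets need not be covered by finitely many of them. We therefore first reduce the problem to a family of subsets of one \emph{countable} set. We then force an $\om_1$-sequence of such subsets, each of which comes with its own decomposition into closed pieces. The contradiction comes from the Baire category theorem applied to one of these decompositions.

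The forcing tools are adapted from known ones. The finiteness condition on our sequence is that of a Hausdorff gap, and of the first alternative in the P-ideal dichotomy of Abraham and Todor\v{c}evi\'c \cite{AT97}. The proof of the countable chain condition, and the two ways in which it is used, follow Todor\v{c}evi\'c's treatment of the Open Colouring Axiom in \cite{Tod89}.

Section 2 contains the background. In Section 3 we define obstructions and show in ZFC when they cannot exist. In Section 4 we force an obstruction and prove the main results. Section 5 lists some remaining questions.

\section{Review of some classical notions}

Our references are \cite{Kec95} for descriptive set theory and \cite{Jec03} for forcing.

The Baire space $\om^\om$ is denoted $\N$. For a finite sequence $s$ of integers, $[s]$ is the clopen set of all $x\in\N$ which extend $s$. We write $x\leq^* g$ if $x(i)\leq g(i)$ for all but finitely many $i$. For $g,z\in\N$ and $m\in\om$ we put
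\[
K_g(z,m)=\{x\in[z\res m] \mid x(i)\leq g(i)\text{ for all } i\geq m\},
\qquad
K_g^*=\{x\in\N\mid x\leq^* g\}.
\]
The set $K_g(z,m)$ is compact, and $K_g^*$ is a $\sigma$-compact set containing it. We shall use the following observation twice:
\begin{equation}\label{nested}
\text{if } y\in K_g(z,m) \text{ and } n\geq m, \text{ then } y\in K_g(y,n)\subseteq K_g(z,m).
\end{equation}

Every compact subset of $\N$ is pointwise bounded, and every countable subset of $\N$ has a $\leq^*$-bound. The cardinal $\bb$ is the least size of a subset of $\N$ without a $\leq^*$-bound.

For a countable set $Q$, the power set of $Q$ is identified with the compact metrizable space $2^Q$. A \emph{basic} subset of $2^Q$ is one defined by prescribing the membership of finitely many points of $Q$.

The axiom PFA states that for every proper forcing notion and every family of $\aleph_1$ dense subsets of it, there is a filter meeting all of them. The axiom $\MA_{\aleph_1}$ is its restriction to forcing notions with the countable chain condition (ccc), and it implies $\bb>\aleph_1$. A $\sigma$-closed forcing followed by a ccc forcing is proper.

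We need the following form of the theorem of Hurewicz.

\begin{thm}[Kechris, Louveau and Woodin, see {\cite[Theorem 21.22]{Kec95}}]\label{klw}
Let $A$ and $B$ be disjoint subsets of a Polish space, with $A$ analytic. If no $F_\sigma$ set contains $A$ and is disjoint from $B$, then there is a Cantor set $C\subseteq A\cup B$ such that $C\cap B$ is countable and dense in $C$.
\end{thm}

We also recall that a set $A\subseteq 2^\om$ has the \emph{Hurewicz property} iff every $G_\delta$ set containing $A$ contains a $\sigma$-compact superset of $A$. This characterization is due to Just, Miller, Scheepers and Szeptycki \cite{JMSS96}, who also showed in ZFC that some Hurewicz sets are not $\sigma$-compact.

\section{Obstructions and absorbing sets}

All results of this section are theorems of ZFC. We begin by isolating the two properties of compactly $F_\sigma$ sets that will be used.

\begin{defi}
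Let $A\subseteq\N$.
\begin{enumerate}
\item The set $A$ is \emph{absorbing} if the union of any family of at most $\aleph_1$ compact subsets of $A$ is contained in a $\sigma$-compact subset of $A$.
\item The set $A$ is \emph{separating} if for every compact $K\subseteq\N$ and every countable $B\subseteq K\setminus A$, some $F_\sigma$ set contains $A\cap K$ and is disjoint from $B$.
\end{enumerate}
We denote by (R) the statement: \emph{every absorbing and separating subset of $\N$ is $F_\sigma$.}
\end{defi}

\begin{lem}\label{basic}
If $\bb>\aleph_1$, then every compactly $F_\sigma$ subset of $\N$ is absorbing and separating.
\end{lem}

\begin{proof}
Let $A$ be compactly $F_\sigma$. It is separating, since $A\cap K$ is itself $F_\sigma$. As $\bb>\aleph_1$, any $\aleph_1$ compact subsets of $A$ are contained in a single set $K_g^*$, and $A\cap K_g^*$ is $\sigma$-compact.
\end{proof}

Our first aim is to show that the failure of being $F_\sigma$ is witnessed by the subsets of a countable set.

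\begin{defi}
Let $A\subseteq\N$ and let $Q\subseteq A$ be countable. We denote by $\X_Q$ the set of all non-empty $a\subseteq Q$ whose closure $\overline{a}$ in $\N$ is compact and contained in $A$. For a set $F\subseteq A$ which is closed in $\N$, and a finite sequence $s$, let
\[
\X_Q(F,s)=\{a\in\X_Q\mid \emptyset\neq a\cap[s]\subseteq F\}.
\]
A subset of $\X_Q$ is \emph{small} if it is covered by countably many sets of this form, and \emph{large} otherwise. We say that $Q$ is \emph{rich} for $A$ if $\X_Q$ is large.
\end{defi}

The small sets form a $\sigma$-ideal. From now on, ``closed'' always means closed in the whole space.

\begin{prop}\label{rich}
If $A\subseteq\N$ is absorbing and is not $F_\sigma$, then some countable set $Q\subseteq A$ is rich for $A$.
\end{prop}

\begin{proof}
Assume that there is no rich set. For each countable $Q\subseteq A$ we can then fix a countable family $\mathcal{F}(Q)$ of closed subsets of $A$ such that every $a\in\X_Q$ belongs to $\X_Q(F,s)$ for some $F\in\mathcal{F}(Q)$ and some $s$.

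We choose points $x_\alpha\in A$ by recursion on $\alpha<\om_1$, writing $Q_\alpha=\{x_\xi\mid\xi<\alpha\}$. The set
\[
Q_\alpha\cup\bigcup_{\beta\leq\alpha}\ \bigcup\mathcal{F}(Q_\beta)
\]
is an $F_\sigma$ subset of $A$, so it is not the whole of $A$. Let $x_\alpha$ be a point of $A$ outside it.

Since $A$ is absorbing, there are an uncountable $Z\subseteq\om_1$ and a compact $L\subseteq A$ with $x_\alpha\in L$ for all $\alpha\in Z$. After removing countably many elements of $Z$, we may assume that each set $[s]$ contains either none or uncountably many of the points $x_\alpha$, $\alpha\in Z$. Choose $\beta<\om_1$ such that $a=\{x_\alpha\mid\alpha\in Z\cap\beta\}$ is dense in $\{x_\alpha\mid\alpha\in Z\}$.

We have $\overline a\subseteq L$, so $a\in\X_{Q_\beta}$. Hence $\emptyset\neq a\cap[s]\subseteq F$ for some $s$ and some $F\in\mathcal{F}(Q_\beta)$. The set $[s]$ contains a point $x_\alpha$ with $\alpha\in Z$ and $\alpha\geq\beta$. This point lies in the closure of $a\cap[s]$, and therefore in $F$. This contradicts the choice of $x_\alpha$.
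\end{proof}

We now define the objects which will be added by forcing.

\begin{defi}
Let $A\subseteq\N$ and let $Q\subseteq A$ be countable and non-empty. A \emph{test} for $(A,Q)$ is a pair $t=(g,(F_k)_{k\in\om})$, where $g\in\N$ and the $F_k$ are closed subsets of $\N$, such that
\[
Q\subseteq K_g^*\qquad\text{and}\qquad A\cap K_g^*\subseteq\bigcup_{k\in\om}F_k .
\]
The \emph{requirements} of $t$ are the sets
\[
U(z,m,k)=\{a\subseteq Q\mid z\notin a\ \text{ or }\ a\cap K_g(z,m)\not\subseteq F_k\},
\]
where $z\in Q$ and $m,k\in\om$ are such that $z\in K_g(z,m)$.
\end{defi}

A test has countably many requirements, and each of them is an open subset of $2^Q$.

\begin{defi}
An \emph{obstruction} for $(A,Q)$ is a sequence $(a_\alpha,t_\alpha)_{\alpha<\om_1}$, where $a_\alpha\in\X_Q$ and $t_\alpha$ is a test for $(A,Q)$, with the following property. For every $\beta<\om_1$ and every requirement $U$ of $t_\beta$, the set $\{\alpha<\beta\mid a_\alpha\notin U\}$ is finite.
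\end{defi}

\begin{prop}\label{noobs}
If $A\subseteq\N$ is absorbing, then there is no obstruction for $(A,Q)$, for any non-empty countable $Q\subseteq A$.
\end{prop}

\begin{proof}
Suppose that $(a_\alpha,t_\alpha)_{\alpha<\om_1}$ is an obstruction. The compact sets $\overline{a_\alpha}$ are covered by countably many compact subsets of $A$. By the Baire category theorem, for each $\alpha$ one of these contains a non-empty relatively open subset of $\overline{a_\alpha}$. So there are a compact $L\subseteq A$, a finite sequence $s$ and an uncountable $Z\subseteq\om_1$ such that
\[
\emptyset\neq a_\alpha\cap[s]\subseteq L\qquad\text{for all }\alpha\in Z.
\]
Let $R$ be the set of those $z\in Q\cap[s]$ which belong to $a_\alpha$ for uncountably many $\alpha\in Z$. As $Q$ is countable, we may remove countably many elements of $Z$ so that $a_\alpha\cap[s]\subseteq R$ for all $\alpha\in Z$. This does not change $R$, and we have $\emptyset\neq R\subseteq L$. Choose $\beta<\om_1$ so large that every $z\in R$ belongs to $a_\alpha$ for infinitely many $\alpha\in Z\cap\beta$. Write $t_\beta=(g,(F_k)_{k\in\om})$.

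Fix $z_0\in R$. Since $z_0\leq^* g$, there is $m_0\geq|s|$ with $z_0\in K_g(z_0,m_0)$. Put $K=K_g(z_0,m_0)$, which is a subset of $[s]$, and let $P$ be the closure of $R\cap K$. Then $P$ is a non-empty compact set, and
\[
P\subseteq L\cap K\subseteq A\cap K_g^*\subseteq\bigcup_{k\in\om}F_k .
\]
By the Baire category theorem again, and since $R\cap K$ is dense in $P$, there are $k\in\om$, $z\in R\cap K$ and $m\geq m_0$ such that
\begin{equation}\label{portion}
P\cap[z\res m]\subseteq F_k .
\end{equation}

By \eqref{nested} we have $z\in K_g(z,m)\subseteq K$, so $U(z,m,k)$ is a requirement of $t_\beta$. Infinitely many $\alpha\in Z\cap\beta$ satisfy $z\in a_\alpha$, and only finitely many of them satisfy $a_\alpha\notin U(z,m,k)$. Hence for some $\alpha\in Z$ there is a point
\[
w\in\big(a_\alpha\cap K_g(z,m)\big)\setminus F_k .
\]
Now $w\in a_\alpha\cap[s]\subseteq R$ and $w\in K\cap[z\res m]$. Thus $w\in P\cap[z\res m]$, contrary to \eqref{portion}.
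\end{proof}

\section{Forcing an obstruction}

We first show that a single test can be adapted to countably many large sets at once. This is the only place where the separation property is needed.

\begin{lem}\label{tests}
Let $A\subseteq\N$ be separating, let $Q$ be rich for $A$, and let $\mathcal{C}$ be a countable family of large subsets of $\X_Q$. Then there is a test $t$ for $(A,Q)$ such that $\cS\cap U$ is large for every $\cS\in\mathcal{C}$ and every requirement $U$ of $t$.
\end{lem}

\begin{proof}
For $\cS\in\mathcal{C}$ and $z\in Q$ write $\cS_z=\{a\in\cS\mid z\in a\}$. Consider a pair $(\cS,z)$ such that $\cS_z$ is large. For $n\in\om$ let
\[
D_n=\{w\in Q\cap[z\res n]\mid \cS_z\cap\cS_w\text{ is large}\}.
\]
We claim that $\overline{D_n}\not\subseteq A$. Suppose otherwise, and let $a\in\cS_z$. The set $a\cap[z\res n]$ contains $z$. If it is included in $D_n$, then $a\in\X_Q(\overline{D_n},z\res n)$. If it is not, then $a$ belongs to one of the countably many small sets $\cS_z\cap\cS_w$ with $w\in (Q\cap[z\res n])\setminus D_n$. So $\cS_z$ is small, a contradiction.

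We can therefore choose a sequence of points of $D_n$ converging to a point $b_n\notin A$. Let $E_n\subseteq[z\res n]$ be the compact set formed by this sequence and its limit. Define $h_{\cS,z}\in\N$ by
\[
h_{\cS,z}(i)=\max\{x(i)\mid x\in E_0\cup\dots\cup E_i\}.
\]

Let $g\in\N$ be a $\leq^*$-bound for $Q$ and for all the functions $h_{\cS,z}$. For each pair $(\cS,z)$ as above, every $E_n$ is contained in $K_g^*$, and
\begin{equation}\label{En}
E_n\subseteq K_g(z,n)\qquad\text{for all sufficiently large } n.
\end{equation}
Indeed, \eqref{En} holds as soon as $h_{\cS,z}(i)\leq g(i)$ for all $i\geq n$.

Let $B\subseteq K_g^*\setminus A$ be the countable set of all the points $b_n$, for all the pairs $(\cS,z)$. Write $K_g^*$ as a countable union of compact sets. For each of these compact sets $K$, the separation property gives countably many closed subsets of $K$ which cover $A\cap K$ and are disjoint from $B$. Altogether we obtain closed sets $F_k$, $k\in\om$, which cover $A\cap K_g^*$ and are disjoint from $B$. Then $t=(g,(F_k)_{k\in\om})$ is a test.

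Let $\cS\in\mathcal{C}$ and let $U=U(z,m,k)$ be a requirement of $t$. If $\cS_z$ is small, then $\cS\setminus\cS_z$ is a large subset of $\cS\cap U$. If $\cS_z$ is large, take $n\geq m$ satisfying \eqref{En} for the pair $(\cS,z)$. By \eqref{nested} we have $E_n\subseteq K_g(z,m)$. The set $F_k$ is closed and does not contain $b_n$, so some point $w\in E_n\cap D_n$ lies outside $F_k$. Then $\cS_z\cap\cS_w$ is a large subset of $\cS\cap U$.
\end{proof}

In the sequel, closed sets are identified with the trees which code them. A test is then coded by a real.

\begin{prop}\label{ccc}
Assume the Continuum Hypothesis CH. Let $A\subseteq\N$ be separating and let $Q$ be rich for $A$. Then there is a ccc forcing notion of size $\aleph_1$ which adds a sequence $(a_\alpha,t_\alpha)_{\alpha<\om_1}$ with the following properties.
\begin{enumerate}
\item Each $a_\alpha$ is an element of $\X_Q$, and each $t_\alpha$ is a test for $(A,Q)$, in the ground model.
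\item For every $\beta<\om_1$ and every requirement $U$ of $t_\beta$, the set $\{\alpha<\beta\mid a_\alpha\notin U\}$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be a sufficiently large regular cardinal. Using CH, fix an increasing sequence $(M_\alpha)_{\alpha<\om_1}$ of countable elementary submodels of $H(\theta)$ such that $A,Q\in M_0$, $M_\alpha\in M_{\alpha+1}$ for all $\alpha$, and every real belongs to some $M_\alpha$.

Since $\X_Q$ is large, we can choose by elementarity $a_\alpha\in\X_Q\cap M_{\alpha+1}$ outside all the small sets which belong to $M_\alpha$. Let $t_\alpha$ be a test given by Lemma \ref{tests} for the family of all large sets which belong to $M_\alpha$. Let $(U^\alpha_j)_{j\in\om}$ enumerate its requirements.

Let $\PP$ be the set of finite partial functions from $\om_1$ to $\om$. We put $q\leq p$ iff
\begin{itemize}
\item $\dom p\subseteq\dom q$, and $p(\beta)\leq q(\beta)$ for all $\beta\in\dom p$;
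\item $a_\alpha\in U^\beta_j$ whenever $\beta\in\dom p$, $\alpha\in\dom q\setminus\dom p$, $\alpha<\beta$ and $j<p(\beta)$.
\end{itemize}
This relation is a partial order.

\medskip
\noindent\textbf{Claim 1.} \emph{Let $\gamma<\om_1$, and let $W$ be the intersection of finitely many sets $U^\beta_j$ with $\beta\geq\gamma$. Then every large set $\cS\in M_\gamma$ has an element in $W\cap M_\gamma$.}

\medskip
Let $U^\beta_j$ be one of these sets. Since $\cS\in M_\beta$, the set $\cS\cap U^\beta_j$ is large. The open set $U^\beta_j$ is a countable union of basic sets, so $\cS\cap N$ is large for some basic set $N\subseteq U^\beta_j$. Moreover $\cS\cap N\in M_\gamma$. Repeating this finitely many times, we obtain a large set $\cS'\in M_\gamma$ with $\cS'\subseteq\cS\cap W$. By elementarity $\cS'$ has an element in $M_\gamma$. This proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} \emph{The forcing notion $\PP$ is ccc.}

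\medskip
Let $\mathcal{P}\subseteq\PP$ be uncountable. By the $\Delta$-system lemma we may assume that the domains of the conditions in $\mathcal{P}$ form a $\Delta$-system, and that these conditions agree on its root. We may also assume that each domain has exactly $\ell\geq1$ elements outside the root, all of them above the root. If these elements are $\alpha_1<\dots<\alpha_\ell$ for the condition $p$, put
\[
u(p)=(a_{\alpha_1},\dots,a_{\alpha_\ell})\in(2^Q)^\ell .
\]
Let $\Gamma$ be the closure of $\{u(p)\mid p\in\mathcal{P}\}$. Choose a countable $\mathcal{P}_0\subseteq\mathcal{P}$ such that $\{u(p)\mid p\in\mathcal{P}_0\}$ is dense in $\Gamma$. The closed set $\Gamma$ is coded by a real. Hence there is $\gamma<\om_1$ such that $\Gamma\in M_\gamma$ and $\dom p'\subseteq\gamma$ for all $p'\in\mathcal{P}_0$. Fix $p\in\mathcal{P}$ whose elements $\alpha_1<\dots<\alpha_\ell$ outside the root are all at least $\gamma$.

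Define sets $\Gamma_i\subseteq(2^Q)^i$ by downward recursion. Put $\Gamma_\ell=\Gamma$ and, for $i<\ell$,
\[
\Gamma_i=\{v\in(2^Q)^i\mid \cS(v)\text{ is large}\},
\qquad\text{where}\qquad
\cS(v)=\{a\in\X_Q\mid v^\frown a\in\Gamma_{i+1}\}.
\]
All the sets $\Gamma_i$ belong to $M_\gamma$.

We show by downward induction that $u(p)\res i\in\Gamma_i$. This is clear for $i=\ell$. Suppose that it holds for $i+1$. The set $\cS(u(p)\res i)$ belongs to $M_{\alpha_{i+1}}$, because $\Gamma_{i+1}$ and $a_{\alpha_1},\dots,a_{\alpha_i}$ do. It contains $a_{\alpha_{i+1}}$, so it is not small, as required. In particular the empty sequence belongs to $\Gamma_0$.

Now consider the open set
\[
W=\bigcap\{U^{\alpha_i}_j\mid 1\leq i\leq\ell,\ j<p(\alpha_i)\}.
\]
If $i<\ell$ and $v\in\Gamma_i\cap M_\gamma$, then $\cS(v)$ is a large set in $M_\gamma$. By Claim 1 there is $a\in W$ such that $v^\frown a\in\Gamma_{i+1}\cap M_\gamma$. Starting from the empty sequence, we reach in $\ell$ steps a point of $\Gamma\cap W^\ell$. As $W^\ell$ is open, there is $p'\in\mathcal{P}_0$ with $u(p')\in W^\ell$.

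The condition $p\cup p'$ extends $p'$, since the ordinals it adds to $\dom p'$ lie above all of $\dom p'$. It also extends $p$. Indeed, each ordinal $\alpha$ which it adds to $\dom p$ lies above the root and satisfies $a_\alpha\in W$. So $\mathcal{P}$ is not an antichain, and Claim 2 is proved.

\medskip
Let $G$ be $\PP$-generic and let $Y=\bigcup_{p\in G}\dom p$. Any ordinal above the domain of a condition can be added to it. Hence $Y$ is unbounded in $\om_1$, and $\om_1$ is preserved by Claim 2. Let $\beta\in Y$ and $j\in\om$. The value of a condition at $\beta$ can be increased freely, so $p(\beta)>j$ for some $p\in G$. Then $a_\alpha\in U^\beta_j$ for every $\alpha\in(Y\cap\beta)\setminus\dom p$. Thus the sequence $(a_\alpha,t_\alpha)_{\alpha\in Y}$, reindexed increasingly by $\om_1$, has the required properties.
\end{proof}

We can now prove our main theorem.

\begin{thm}\label{pfa}
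PFA implies {\rm(R)}.
\end{thm}

\begin{proof}
Assume PFA, and suppose that $A\subseteq\N$ is absorbing and separating but not $F_\sigma$. By Proposition \ref{rich} there is a set $Q$ which is rich for $A$.

Let $\mathbb{C}$ be the collapse of $2^{\aleph_0}$ to $\aleph_1$ with countable conditions. It is $\sigma$-closed, forces CH and adds no reals. In the extension, therefore, $A$ is still separating, $Q$ is still rich, and $\X_Q$ and the set of tests are unchanged. Let $\dot\PP$ be a $\mathbb{C}$-name for the forcing notion given by Proposition \ref{ccc}. The iteration $\mathbb{C}*\dot\PP$ is proper. Let $(\dot a_\alpha,\dot t_\alpha)_{\alpha<\om_1}$ name the sequence which it adds.

For each $\alpha$, the conditions deciding $(\dot a_\alpha,\dot t_\alpha)$ are dense. For each $\beta$ and $j$, so are the conditions deciding the finite set of those $\alpha<\beta$ for which $\dot a_\alpha$ fails the $j$-th requirement of $\dot t_\beta$. Here requirements are enumerated by means of a fixed enumeration of $Q\times\om\times\om$. By PFA some filter meets these $\aleph_1$ dense sets. The values decided by this filter form an obstruction for $(A,Q)$. This contradicts Proposition \ref{noobs}.
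\end{proof}

The known proofs of the consistency of PFA use a supercompact cardinal. The next result shows that (R) needs no large cardinal.

\begin{thm}\label{con}
If ZFC is consistent, then so is $\mathrm{ZFC}+\MA+2^{\aleph_0}=\aleph_2+\mathrm{(R)}$.
\end{thm}

\begin{proof}
Let $S=\{\delta<\om_2\mid\operatorname{cf}\delta=\om_1\}$. We start from a model $V$ of GCH and $\diamondsuit(S)$, for instance the constructible universe. Fix a $\diamondsuit(S)$-sequence $(D_\delta)_{\delta\in S}$ and a bijection $e:\om_2\to H(\om_2)$.

We define a finite support iteration $(\PP_\delta)_{\delta\leq\om_2}$ of ccc forcing notions whose underlying sets are subsets of $\om_1$. We use nice names throughout, so that $\PP_\delta\in H(\om_2)$ for $\delta<\om_2$. Let $G$ denote the generic filter and $G_\delta$ its restriction to $\PP_\delta$. For $\delta<\om_2$ there are only $\aleph_1$ nice $\PP_\delta$-names for reals, so $V[G_\delta]$ satisfies CH. The stages outside $S$ are used for the usual bookkeeping which makes $V[G]$ a model of $\MA+2^{\aleph_0}=\aleph_2$.

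At a stage $\delta\in S$, consider the set of all pairs $(\dot r,p)\in e[D_\delta]$ such that $p\in\PP_\delta$ and $\dot r$ is a nice $\PP_\delta$-name for an element of $\N$. This set is a $\PP_\delta$-name. Let $A_\delta\subseteq\N$ be its value in $V[G_\delta]$. If, in $V[G_\delta]$, the set $A_\delta$ is separating and some $Q_\delta$ is rich for it, we force with the forcing notion given by Proposition \ref{ccc} for $(A_\delta,Q_\delta)$. Otherwise we force trivially.

Suppose that in $V[G]$ a set $A$ is absorbing and separating but not $F_\sigma$. By Proposition \ref{rich} it has a rich subset. Take a name $\dot A$ for $A$ which consists of all the pairs $(\dot r,p)$ such that $\dot r$ is a nice name for an element of $\N$ and $p\Vdash\dot r\in\dot A$. Let $\mathfrak{M}$ be the standard model of second-order arithmetic of $V[G]$, with an additional predicate for $A$.

By the ccc and the count of names, for each $\eta<\om_2$ there is $h(\eta)<\om_2$ with the following properties.
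\begin{itemize}
\item The set $e[h(\eta)]$ contains every pair $(\dot r,p)$ where $p\in\PP_\eta$ and $\dot r$ is a nice $\PP_\eta$-name for an element of $\N$.
\item For every such name $\dot r$, the set $\PP_{h(\eta)}$ contains a maximal antichain of $\PP_{\om_2}$ consisting of conditions which decide $\dot r\in\dot A$.
\item For every formula $\exists x\,\varphi$ whose parameters are given by nice $\PP_\eta$-names for reals, some $\PP_{h(\eta)}$-name is forced to be a witness for it in $\mathfrak{M}$, if there is a witness at all.
\end{itemize}
Choose $\delta\in S$ which is closed under $h$ and satisfies $D_\delta=\delta\cap e^{-1}[\dot A]$. Since $\operatorname{cf}\delta=\om_1$, every nice $\PP_\delta$-name for a real is a $\PP_\eta$-name for some $\eta<\delta$. The first two properties then give $A_\delta=A\cap V[G_\delta]$. By the third property and the Tarski--Vaught criterion, the second-order arithmetic of $V[G_\delta]$, with the predicate $A_\delta$, is an elementary substructure of $\mathfrak{M}$.

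The statements ``$A$ is separating'', ``$Q$ is rich for $A$'', ``$a\in\X_Q$'' and ``$t$ is a test for $(A,Q)$'' are all expressible in $\mathfrak{M}$. So at stage $\delta$ we did force with the notion given by Proposition \ref{ccc}. Let $(a_\alpha,t_\alpha)_{\alpha<\om_1}$ be the sequence added at that stage. By elementarity, in $V[G]$ each $a_\alpha$ belongs to $\X_{Q_\delta}$ as computed from $A$, and each $t_\alpha$ is a test for $(A,Q_\delta)$. Membership of a set in a requirement is arithmetical in the codes, hence absolute, and $\om_1$ is preserved. The sequence is therefore an obstruction for $(A,Q_\delta)$ in $V[G]$. This contradicts Proposition \ref{noobs}.
\end{proof}

We now return to the original problem. Recall that a metrizable space is \emph{analytic} if it is empty or a continuous image of $\N$. Every Polish space is analytic.

\begin{thm}\label{main}
Assume PFA, or more generally {\rm(R)} and $\bb>\aleph_1$. Then every compactly $F_\sigma$ subset of an analytic metrizable space $X$ is $F_\sigma$ in $X$.
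\end{thm}

\begin{proof}
By Theorem \ref{pfa} it is enough to argue from (R) and $\bb>\aleph_1$. Let $A\subseteq X$ be compactly $F_\sigma$ and let $\pi:\N\to X$ be a continuous surjection. For every compact $K\subseteq\N$ the set $A\cap\pi[K]$ is $F_\sigma$, hence so is $\pi^{-1}[A]\cap K$. By Lemma \ref{basic} and (R), the set $\pi^{-1}[A]$ is $F_\sigma$. Its image $A$ is therefore analytic.

Embed $X$ in a Polish space. If $A$ were not $F_\sigma$ in $X$, Theorem \ref{klw} applied to $A$ and $X\setminus A$ would give a Cantor set $C\subseteq X$ such that $C\setminus A$ is countable and dense in $C$. Then $A\cap C$ would be comeagre in $C$ and would have empty interior in $C$. It could not be $F_\sigma$, contrary to the hypothesis on $A$.
\end{proof}

Taking complements, the same conclusion holds with $G_\delta$ in place of $F_\sigma$. So under PFA a subspace of a Polish space is Polish iff its intersection with every compact set is Polish.

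Theorems \ref{con} and \ref{main}, together with the counterexample of \cite{Tod98} recalled in the introduction, give the following result.

\begin{cor}
If ZFC is consistent, then the statement ``every compactly $F_\sigma$ subset of a Polish space is $F_\sigma$'' is independent of $\mathrm{ZFC}+\MA_{\aleph_1}$.
\end{cor}

The principle (R) is also of interest inside a compact space, where the notion of a compactly $F_\sigma$ set gives nothing new.

\begin{cor}
Assume PFA, or just {\rm(R)}. A set $A\subseteq2^\om$ with the Hurewicz property is $\sigma$-compact iff the union of any $\aleph_1$ compact subsets of $A$ is contained in a $\sigma$-compact subset of $A$.
\end{cor}

\begin{proof}
The condition is clearly necessary. If it holds, then $A$ is absorbing as a subset of $\N$. For every countable set $B$ disjoint from $A$, the set $2^\om\setminus B$ is a $G_\delta$ set containing $A$. By the Hurewicz property it contains a $\sigma$-compact superset of $A$. So $A$ is separating. By (R) it is $F_\sigma$, and hence $\sigma$-compact.
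\end{proof}

\begin{rem}
Bergfalk proved that PFA implies $\lim^2\mathbf{A}\neq0$ \cite[Corollary 4.2]{Ber17}. Thus, if PFA is consistent, Theorem \ref{main} shows that the result of \cite{Tod98} has no counterpart in degree two. The non-vanishing of the second derived limit does not yield a compactly $F_\sigma$ set which is not $F_\sigma$.
\end{rem}

\section{Concluding remarks}

We have shown that PFA gives a positive answer to the problem of compactly $F_\sigma$ sets, and that $\MA_{\aleph_1}$ leaves it undecided. Since the positive answer implies $\lim^1\mathbf{A}=0$, one may ask whether it follows, as that equality does, from the Open Colouring Axiom alone.

Our argument concerns only the second level of the Borel hierarchy. In the proof of Proposition \ref{noobs}, the contradiction is obtained by escaping from each of countably many closed sets, and such an escape is witnessed by a single point of the countable set $Q$. We have no substitute for this at higher levels. In particular, we do not know whether PFA implies that every compactly Borel subset of $\N$ is Borel.

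\end{document}
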